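# Casoratians and Bilinearization for the Multi-Quadratic and Rhombic ABS Lattice Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hietarinta and Zhang bilinearized the lattice equations H1, H2, H3 and Q1 and solved them by Casoratians. We extend this to the deformations H1$^\epsilon$, H2$^\epsilon$, H3$^\epsilon$ and to all eight multi-quadratic equations of Atkinson and Nieszporski, using one pair of bilinear equations throughout. In particular Q4\*, although defined by an elliptic curve, has elementary $N$-soliton solutions on a constant background. We also prove a converse. For generic initial values on an $L\times M$ rectangle, the formulas with $2N\ge L+M+1$ give the solution of each deformed equation, and exactly those $2^{L+M-1}$ solutions of each multi-quadratic equation that obey a nine-point constraint. Outside this class we find solutions of Q4\* in which solitons are emitted from a single lattice point.

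## 1 Introduction

Hirota's method has two parts: a change of variable that makes the equation bilinear, and determinants that solve the bilinear equations. For H1, H2, H3 and Q1 in the Adler–Bobenko–Suris (ABS) list [1] this was carried out by Hietarinta and Zhang [2], alongside the Cauchy matrix approach [3]. Solitons are now known for the whole list [4], and its bilinear forms and tau functions have been organized in [5, 6].

There are two further lists of consistent scalar quad equations. One consists of the rhombic deformations of the H-series [7, 8]. We know of no soliton solutions for these, although the related torqued equations were recently treated in [9]. The other consists of eight multi-quadratic equations [10], all but Q4\* linked there to ABS equations by Bäcklund transformations. Atkinson found the solitons of A2\* [11], related Q4\* to the Yang–Baxter map $F_I$ [12], and thereby obtained Q4\* solitons on an elliptic background [6, §5]. Further links with Yang–Baxter maps and KdV-type equations are studied in [13, 14].

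To our knowledge no bilinear form has been given for Q4\*. Nor is it known which of the many branches of a multi-quadratic equation consist of solitons.

After the generalities we bilinearize and solve the multi-quadratic equations in Sections 3 and 4, and the rhombic ones in Section 5. Section 6 determines which solutions are obtained in this way.

## 2 Generalities

### 2.1 The equations

On an elementary square write $u_0=u$, $u_1=\widetilde u$, $u_2=\widehat u$, $u_3=\widehat{\widetilde u}$, and put $\Delta=(u_0-u_3)(u_1-u_2)$. The edges 01 and 23 carry the parameter $p$, the other two carry $q$.

Call a vertex black if $n+m$ is even and white otherwise. With each square labelled so that $u_0$ is black, the rhombic equations are [8]

$$\Delta-(p-q)(1-\epsilon u_1u_2)=0,\tag{H1$^\epsilon$}$$

$$\Delta+(q-p)\Big\{\sum_i u_i+p+q-\epsilon\big[(2u_1+p+q)(2u_2+p+q)+(q-p)^2\big]\Big\}=0,\tag{H2$^\epsilon$}$$

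$$p(u_0u_1+u_2u_3)-q(u_0u_2+u_1u_3)+(p^2-q^2)\Big(\delta-\frac{\epsilon u_1u_2}{pq}\Big)=0.\tag{H3$^\epsilon$}$$

At $\epsilon=0$ they are H1, H2 and H3.

The multi-quadratic equations are determined by the following edge polynomials, where $\delta\in\{0,1\}$ and $\varkappa^4\ne0,1$.

| Equation | $H(u,v;p)$ |
|---|---|
| Q4\* | $\frac\varkappa2(1+u^2v^2+p^2u^2+p^2v^2)-\frac1{2\varkappa}(p^2u^2v^2+u^2+v^2+p^2)-(\varkappa^2-\varkappa^{-2})puv$ |
| Q3\* | $\frac12(u^2+v^2)+\frac12\delta^2(p^2-1)-puv$ |
| Q2\* | $\frac14(u^2+v^2+p^2)-\frac12(uv+vp+pu)$ |
| Q1\* | $(u-v)^2-p$ |
| A2\* | $\frac12(1+u^2v^2)-puv$ |
| A1\* | $(u+v)^2-p$ |
| H3\* | $puv+\delta^2$ |
| H2\* | $u+v+p$ |

**Lemma 1** ([10, Proposition 1]). *For each row and generic $p,q$ there is, up to a factor, exactly one polynomial $Q$ that is quadratic in each $u_i$, is invariant under the permutations $(01)(23)$ and $(02)(13)$, and satisfies*

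$$\operatorname{disc}_{u_3}Q=\mathrm{const}\cdot(p-q)^2(u_1-u_2)^2H(u_0,u_1;p)H(u_0,u_2;q).\tag{2.1}$$

The equation named in the table is $Q=0$. We need four of these polynomials explicitly:

$$\begin{aligned}
\text{A2*}:\ &(p-q)[p(u_0u_2-u_1u_3)^2-q(u_0u_1-u_2u_3)^2]+\Delta[(pq-1)\Delta+2(p-q)(1+u_0u_1u_2u_3)],\\
\text{H3*}:\ &(p-q)[p(u_0u_2-u_1u_3)^2-q(u_0u_1-u_2u_3)^2]+\Delta[pq\Delta-4\delta^2(p-q)],\\
\text{A1*}:\ &(p-q)(pZ_-^2-qZ_+^2)+4\Delta[p(u_0+u_2)(u_1+u_3)-q(u_0+u_1)(u_2+u_3)],\\
\text{H2*}:\ &(p-q)(pZ_-^2-qZ_+^2)+\Delta[\Delta-2(p-q)\textstyle\sum_i u_i],
\end{aligned}$$

where $Z_\pm=(u_0-u_3)\pm(u_1-u_2)$. For these the constant in (2.1) is 16.

The maps $u\to(-1)^{n+m}u$ and $u\to u^{(-1)^{n+m}}$ take A1\* to Q1\* and A2\* to Q3\*$_{\delta=0}$. These two equations therefore need no separate treatment.

### 2.2 Branches

A multi-quadratic equation offers two values of $u_3$ on every square. Call a solution *nondegenerate* if it is finite, $H\ne0$ on every edge, and the two ends of every diagonal carry different values. To any corner of a square, labelled 0, attach

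$$\theta=\frac{\partial Q/\partial u_3}{(p-q)(u_1-u_2)}.$$

By (2.1), $\theta^2$ is a constant times the product of $H$ over the two edges at that corner. The two values of $u_3$ give opposite values of $\theta$.

**Definition 1.** A nondegenerate solution is *coherent* if the four corners at each interior vertex satisfy

$$\theta_{NE}\,\theta_{SW}=\theta_{NW}\,\theta_{SE}.\tag{2.2}$$

The equation itself gives (2.2) only up to sign. Relation (2.2) is the nine-point constraint of the single-valued reformulation in [10, §5]. The name is borrowed from the analogous notion for the Kashaev equation [15].

### 2.3 Casoratians and bilinear equations

Put $\gamma_\xi(k)=(\xi+k)/(\xi-k)$ and

$$\rho_i=\rho_i^0\,\gamma_a(k_i)^n\gamma_b(k_i)^m,\qquad \psi_i(l)=\rho_ik_i^l+(-k_i)^l,\qquad i=1,\dots,N.$$

The $k_i^2$ are distinct and nonzero. Listing the values of $l$ in the columns, define

$$f=|0,1,\dots,N-1|,\qquad g=|0,1,\dots,N-2,N|.\tag{2.3}$$

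A letter subscript $\xi$ denotes the shift $\rho_i\to\gamma_\xi(k_i)\rho_i$. Thus $f_a=\widetilde f$, $f_b=\widehat f$ and $f_{\xi,-\xi}=f$. Numerical subscripts on fields label vertices.

**Lemma 2** ([2, §3.2]). *For all $\xi,\eta$,*

$$\begin{aligned}
g_\eta f_\xi-g_\xi f_\eta+(\xi-\eta)(f_\xi f_\eta-ff_{\xi\eta})&=0,\\
gf_{\xi\eta}-g_{\xi\eta}f+(\xi+\eta)(ff_{\xi\eta}-f_\xi f_\eta)&=0.
\end{aligned}\tag{2.4}$$

Our entries differ from those of [2] by a gauge factor in each row. The system (2.4) will be the bilinear form of every equation below.

Let $w=an+bm-g/f$, where the shift $\xi$ also adds $\xi$ to the linear part. Then (2.4) reads

$$w_\xi-w_\eta=(\xi-\eta)\frac{ff_{\xi\eta}}{f_\xi f_\eta},\qquad w_{\xi\eta}-w=(\xi+\eta)\frac{f_\xi f_\eta}{ff_{\xi\eta}}.\tag{2.5}$$

Multiplying these, and writing $w_{\xi\zeta}-w_{\eta\zeta}$ in two ways, we get

$$(w_{\xi\eta}-w)(w_\xi-w_\eta)=\xi^2-\eta^2,\tag{2.6}$$

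$$(\xi-\eta)ff_{\xi\eta\zeta}=(\xi+\zeta)f_\xi f_{\eta\zeta}-(\eta+\zeta)f_\eta f_{\xi\zeta}.\tag{2.7}$$

For an auxiliary parameter $c$ choose roots $\alpha_c=\alpha_{-c}=\sqrt{c^2-a^2}$ and $\beta_c=\beta_{-c}=\sqrt{c^2-b^2}$, and set

$$E_c=\Big(\frac{a-c}{\alpha_c}\Big)^n\Big(\frac{b-c}{\beta_c}\Big)^m,\qquad \varphi_c=E_c\frac{f_c}{f}.$$

By (2.5),

$$\alpha_c\widetilde\varphi_c=(\widetilde w-w_c)\varphi_c,\qquad \beta_c\widehat\varphi_c=(\widehat w-w_c)\varphi_c.\tag{2.8}$$

The *reflections* $(n,a)\to(-n,-a)$ and $(m,b)\to(-m,-b)$ leave $\rho_i$, $w$ and $E_c$ unchanged. Hence any corner of any square may be treated as corner 0.

We also use $\partial=2\sum k_i\rho_i\,\partial/\partial\rho_i$. Since $\partial\psi_i(l)=\psi_i(l+1)+k_i\psi_i(l)$, we have $g/f=\partial\ln f-\sum k_i$.

Throughout, $a,b$ and the auxiliary parameters $c,d$ are nonzero and have distinct squares.

## 3 Q4\*, Q3\* and Q2\*

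### 3.1 A determinant form

Identify a symmetric biquadratic in $x,y$ with its $3\times3$ coefficient matrix. For polynomials $G,G'$ of degree at most two put

$$G\cdot G'=\tfrac12[G(x)G'(y)+G'(x)G(y)],$$

a matrix of rank at most two. Let

$$F(\lambda)=\prod_{j=1}^3(\lambda-e_j)=\lambda^3-s_1\lambda^2+s_2\lambda-s_3,\qquad \ell_{ik}=(\lambda-u_i)(\lambda-u_k),$$

$$C_p=\tfrac12xy(x+y)-s_1xy+\tfrac12s_2(x+y)-s_3-\tfrac12p(x-y)^2,$$

and define

$$\mathcal M=\Delta\,C_p+(p-q)\,\ell_{01}\cdot\ell_{23},\qquad Q_F=\frac{\det\mathcal M}{\Delta}.\tag{3.1}$$

**Lemma 3.** *The polynomial $Q_F$ satisfies (2.1) with constant $1/16$ and*

$$H(u,v;p)=\operatorname{disc}_\lambda\,[F(\lambda)-(\lambda-p)(\lambda-u)(\lambda-v)].\tag{3.2}$$

*After one Möbius transformation, applied to $u,p,q$ alike, $Q_F=0$ is Q4\*, Q3\*$_{\delta=1}$ or Q2\*, according as $F$ has three, two or one distinct roots.*

The proof is in the Appendix. Pencils of conics such as $C_p$ also underlie $F_I$ [16]. The polynomial (3.2) describes Hecke correspondences in [17], and this suggested the substitution below.

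### 3.2 Background and 1-soliton solution

With a free constant $\lambda_0$ we reparameterize

$$p=\lambda_0+a^2,\qquad q=\lambda_0+b^2,\qquad e_j=\lambda_0+c_j^2.$$

The $c_j$ may coincide. We require $c_j^2\ne a^2,b^2$ and

$$\Gamma=(c_1+c_2)(c_1+c_3)(c_2+c_3)\ne0.$$

The cases $N=0,1$ of Proposition 1 below are the constant background and a localized pulse:

$$u^{0SS}=\lambda_0-c_1c_2-c_1c_3-c_2c_3,$$

$$u^{1SS}=u^{0SS}+\frac{4\Gamma k^2\rho}{(1+\rho)\big[\prod_j(c_j-k)+\rho\prod_j(c_j+k)\big]}.\tag{3.3}$$

### 3.3 Multi-soliton solutions

**Proposition 1.** *The equation $Q_F=0$ is bilinearized into (2.4) by*

$$u=e_1-(c_1+c_2)(c_1+c_3)\,\frac{f_{c_1}f_{c_2c_3}}{f\,f_{c_1c_2c_3}}.\tag{3.4}$$

*With the Casoratian (2.3), this is a solution for every $N$.*

*Proof.* Assume first that the $e_j$ are distinct, that the shifts of $f$ involved are nonzero, and that $u_0,\dots,u_3$ are distinct.

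*Vertices.* By (2.7), the right side of (3.4) is symmetric in the indices $1,2,3$. Use its forms with $e_i$ and $e_j$ together with (2.5). This gives

$$(w_{c_i}-w_{c_j})(e_i-u)(e_j-u)=(e_j-e_i)B,\qquad B=-\Gamma\,\frac{f_{c_1c_2}f_{c_1c_3}f_{c_2c_3}}{f\,f_{c_1c_2c_3}^2}\ne0 .$$

Hence $w_{c_j}-B/(e_j-u)$ does not depend on $j$. So at each vertex $i$ there is a polynomial $P_i$ of degree at most one such that, with $D_i=\lambda-u_i$,

$$w_{c_j}=P_i(e_j)/D_i(e_j),\qquad P_i(u_i)=B_i .$$

*Edges.* For adjacent vertices $i,k$ put $S_{ik}=w_kD_i-P_i$. Then

$$S_{01}S_{10}=(\lambda-p)\ell_{01}-F.\tag{3.5}$$

Indeed, both sides have degree at most two, and they agree at $e_1,e_2,e_3$ by (2.6) with $(\xi,\eta)=(a,c_j)$. The same identity holds on each edge with its own parameter. Evaluating it at $u_k$ gives

$$S_{ki}(u_k)=-B_k,\qquad S_{ik}(u_k)=F(u_k)/B_k.\tag{3.6}$$

Moreover

$$S_{01}\cdot S_{10}=\ell_{01}\cdot(\lambda-p)-C_p.\tag{3.7}$$

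The difference of the two sides vanishes on $x=y$ by (3.5), so it is a multiple of $(x-y)^2$, and its coefficient of $x^2y^0$ is zero.

*The square.* Define

$$\begin{aligned}
G&=S_{01}D_2-S_{02}D_1=(u_1-u_2)S_{01}+(w_1-w_2)\ell_{01},\\
G'&=S_{10}D_3-S_{13}D_0=(u_0-u_3)S_{10}+(w_0-w_3)\ell_{01}.
\end{aligned}\tag{3.8}$$

The quadratic $G$ is determined by its leading coefficient $w_1-w_2$ and its values at $u_1,u_2$. By (3.6) these values are $(u_1-u_2)F(u_k)/B_k$. None of these data involves vertex 0, so we also have $G=S_{31}D_2-S_{32}D_1$. The two expressions for $G$ give

$$G(u_k)=-(u_1-u_2)B_k,\qquad k=0,3.$$

Exchanging the roles of the diagonals,

$$G'(u_k)=(u_0-u_3)F(u_k)/B_k\quad(k=0,3),\qquad G'(u_k)=-(u_0-u_3)B_k\quad(k=1,2).$$

Therefore $GG'+\Delta F$ vanishes at all four $u_k$. By (2.6) its leading coefficient is $q-p$, so it equals $(q-p)\ell_{01}\ell_{23}$.

Now (3.7) and (3.8) show that $G\cdot G'+\Delta C_p=\ell_{01}\cdot\ell$ for some polynomial $\ell$ of degree at most two. Setting $x=y$ identifies $\ell=(q-p)\ell_{23}$. Thus

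$$\mathcal M=-\,G\cdot G',$$

which has rank at most two, and $Q_F=0$.

Only (2.4) has been used. For Casoratians with $N\ge1$ our assumptions hold generically, as one sees from (3.3) by setting $\rho_2=\dots=\rho_N=0$. Since $Q_F$ is then a rational function of all the parameters, it vanishes identically. This includes coinciding $c_j$. ∎

These solutions can be real and regular. Take

$$0<k_1<\dots<k_N<\min(a,b,c_1,c_2,c_3),\qquad (-1)^{i-1}\rho_i^0>0.\tag{3.9}$$

Expanding $f$ by rows gives $2^N$ Vandermonde terms, all of one sign. Each shift in (3.4) multiplies these terms by positive constants, so $u$ is bounded on $\mathbb Z^2$.

## 4 A2\*, A1\*, H3\* and H2\*

In the tables, $q$ is obtained from $p$ by replacing $a$ with $b$. The backgrounds are obtained by setting $f=1$.

**Proposition 2.** *The following are $N$-soliton solutions.*

| Equation | $p$ | $u$ |
|---|---|---|
| A2\* | $\dfrac{c^2+d^2-2a^2}{c^2-d^2}$ | $\dfrac{c-d}{\sqrt{c^2-d^2}}\,\dfrac{ff_{cd}}{f_cf_d}$ |
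| A1\* | $4(c^2-a^2)$ | $c+\partial\ln(f/f_c)$ |
| H3\*, $\delta=1$ | $a^2-c^2$ | $f_cf_{-c}/(cf^2)$ |
| H3\*, $\delta=0$ | $c^2-a^2$ | $\varphi_c^2$ |
| H2\* | $a^2$ | $-\partial^2\ln f$ |

The first row is a Casoratian form of the solution in [11]. The last agrees with the origin of H2\* as a superposition rule for KdV [18].

*Proof.* Let $\sigma^2=H(u_0,u_1;p)$ and $\tau^2=H(u_0,u_2;q)$. Expansion gives the factorizations behind the single-valued systems of [10]:

$$rQ=\prod_\pm\big[(u_0-u_3)(J\pm2\sigma\tau)-(p-q)\,r\,(u_1-u_2)\big].\tag{4.1}$$

Here

- for A2\*: $r=u_0^2$ and $J=pu_0u_1+qu_0u_2-1-u_0^2u_1u_2$;
- for A1\*: $r=1$ and $J=p+q-2(u_0+u_1)(u_0+u_2)$.

Put $K=a^2-b^2$ and $z=\widetilde w-\widehat w$, so that $\widehat{\widetilde w}-w=K/z$.

*A1\*.* Here $u=w_c-w$, and therefore

$$(u_0-u_3)\,zz_c=K(u_1-u_2).$$

Let $X=\widetilde w-w_c$ and $X'=\widetilde w_c-w$, and define $Y,Y'$ likewise with hats. Then $XX'=-p/4$ and $u_0+u_1=X'-X$. So we may take $\sigma=X+X'$ and $\tau=Y+Y'$, which gives

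$$J+2\sigma\tau=-4(X-Y)(X'-Y')=-4zz_c .$$

Since $p-q=-4K$, the first factor in (4.1) vanishes.

*A2\*.* Here $u=(w_c-w_d)/\sqrt\mu$ with $\mu=c^2-d^2$, and therefore

$$(u_0-u_3)\,z_cz_d=K(u_1-u_2).$$

Let $X=(\widetilde w_c-w)(\widetilde w-w_d)$ and $X'=(\widetilde w_d-w)(\widetilde w-w_c)$, and define $Y,Y'$ with hats. From (2.6),

$$X+X'=\mu(u_0u_1-p),\qquad 4XX'=\mu^2(p^2-1),$$

$$(w_c-w_d)z_c=X-Y-K,\qquad (w_c-w_d)z_d=K-X'+Y'.$$

So we may take $\sqrt2\,\mu\sigma=X-X'$ and $\sqrt2\,\mu\tau=Y-Y'$. Using $p-q=-2K/\mu$ we find

$$\mu^2(J+2\sigma\tau)=2(X-Y-K)(X'-Y'-K)=-2\mu u_0^2z_cz_d .$$

Again the first factor vanishes.

*H3\* with $\delta=1$.* The equation A2\* is invariant under $u\to1/u$. The substitution $u\to\eta u$, $p\to-p/(2\eta^2)$ turns its polynomial into one quarter of H3\* as $\eta\to0$. Take $\eta=\frac12\sqrt\mu$ and let $d\to-c$. The solution becomes $2/(w_c-w_{-c})$, as stated.

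*H3\* with $\delta=0$.* Drop the subscript $c$, so that $u=\varphi^2$, $p=\alpha^2$, $q=\beta^2$. Then

$$Q=\prod_\pm\big[\varphi_0^2(\beta\varphi_1\pm\alpha\varphi_2)^2-\varphi_3^2(\alpha\varphi_1\pm\beta\varphi_2)^2\big].$$

By (2.8), $\alpha\varphi_1-\beta\varphi_2=z\varphi_0$. Reflection gives $\beta\varphi_1-\alpha\varphi_2=z\varphi_3$. So one factor vanishes.

*H2\*.* The substitution $u\to c+u/c$, $p\to4(c^2-p)$ turns the polynomial A1\* into $16c^{-2}\,\text{H2*}+O(c^{-4})$. As $c\to\infty$ we have $c\,\partial\ln(f/f_c)\to-\partial^2\ln f$. ∎

## 5 H1$^\epsilon$, H2$^\epsilon$ and H3$^\epsilon$

Here the two colours need different transformations. Define

$$W_{cd}=(c-d)E_cE_d\frac{f_{cd}}f,\qquad \Phi_c=E_c^2\frac{f_{cc}}f,\qquad \Omega(c,d)=-\frac{W_{-c,d}}{2c}.$$

At black vertices $W_{c,-c}=2c$ and $\Omega(c,c)=1$. The function $\Phi_c$ has the form of the power-background solution of Q1 in [2].

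**Proposition 3.** *For any constant $A\ne0$ the following are $N$-soliton solutions.*

| Equation | $p$ | white $u$ | black $u$ |
|---|---|---|---|
| H1$^\epsilon$ | $\dfrac c{c^2-a^2}$ | $A\dfrac{\varphi_{-c}}{\varphi_c}$ | $-\dfrac1{4c}\big(A^{-1}\Phi_c+\epsilon A\Phi_{-c}\big)$ |
| H2$^\epsilon$ | $\dfrac c{c^2-a^2}$ | $\partial_c\ln\varphi_c$ | $A\Phi_c-\big(\partial_d\Omega+2\epsilon\,\partial_c\partial_d\Omega\big)_{d=c}$ |
| H3$^\epsilon$ | $\dfrac{\alpha_d}{\alpha_c}$ | $\dfrac{\varphi_c}{\varphi_d}$ | $AW_{cd}+\dfrac{\delta}{2c}W_{-c,d}-\dfrac{\epsilon}{2d}W_{-d,c}$ |

*Proof.* By reflection we may assume that the lower left corner is black. By (2.5), $W_{cd}=\varphi_c\varphi_d(w_c-w_d)$. With $z=\widetilde w-\widehat w$, (2.8) then gives the first of the identities

$$\begin{aligned}
zW_{cd}&=\alpha_c\beta_d\,\widetilde\varphi_c\widehat\varphi_d-\beta_c\alpha_d\,\widehat\varphi_c\widetilde\varphi_d,\\
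z\widehat{\widetilde W}_{cd}&=\beta_c\alpha_d\,\widetilde\varphi_c\widehat\varphi_d-\alpha_c\beta_d\,\widehat\varphi_c\widetilde\varphi_d.
\end{aligned}\tag{5.1}$$

The second is the first applied at the opposite corner. Below, $y$ is the white field, and $x_0,x_3$ are the values of a function $x$ at the black corners.

*H3$^\epsilon$.* The part of the equation containing black values is

$$\Lambda(x)=x_0(py_1-qy_2)-x_3(qy_1-py_2).$$

With $\nu=z/(\alpha_c\beta_c\widetilde\varphi_d\widehat\varphi_d)$, the identities (5.1) say

$$\nu W_{cd}=qy_1-py_2,\qquad \nu\widehat{\widetilde W}_{cd}=py_1-qy_2 .$$

Hence $\Lambda(W_{cd})=0$. The same formulas hold for $W_{-c,d}$ with $y'=\varphi_{-c}/\varphi_d$ in place of $y$. Therefore

$$\nu\Lambda(W_{-c,d})=(p^2-q^2)(y_1'y_2-y_2'y_1)=(p^2-q^2)\,\nu\,W_{-c,c},$$

that is, $\Lambda(W_{-c,d})=-2c(p^2-q^2)$. Exchanging $c$ and $d$ inverts $y,p,q$ and gives

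$$\Lambda(W_{-d,c})=-2d(p^2-q^2)\frac{y_1y_2}{pq}.$$

These three relations prove the last row.

*H1$^\epsilon$.* Now $p=\partial_c\ln\alpha_c$ and $q=\partial_c\ln\beta_c$. Differentiating (5.1) in $c$ at $d=c$ gives

$$z\big(\Phi_{\pm c}-\widehat{\widetilde\Phi}_{\pm c}\big)=\pm2(p-q)\,\alpha_c\beta_c\,\widetilde\varphi_{\pm c}\widehat\varphi_{\pm c}.$$

For the pair $(-c,c)$, (5.1) gives $\alpha_c\beta_c\widetilde\varphi_c\widehat\varphi_c\,(y_1-y_2)=-2cAz$. Combining these, the black field satisfies $(x_0-x_3)(y_1-y_2)=(p-q)(1-\epsilon y_1y_2)$.

*H2$^\epsilon$.* Put

$$\kappa=q-p,\qquad X=y_1+p,\qquad Y=y_2+q,\qquad X'=X+\kappa,\qquad Y'=Y-\kappa,$$

and $\Lambda(x)=x_0(X'-Y')-x_3(X-Y)$. The equation becomes

$$\Lambda(x)+\kappa(X+Y)-2\epsilon\kappa\,[2XY-\kappa(X-Y)]=0.\tag{5.2}$$

By (5.1), the values of $\Phi_c$ at the black corners are in the ratio $(X-Y):(X'-Y')$. So $\Lambda(\Phi_c)=0$.

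Write $\Omega=R-S$ according to the two terms in (5.1), and let $R_c,S_c$ here denote partial derivatives in $c$. At $d=c$ we have

$$(\partial_d\Omega)_0=RY-SX,\qquad (\partial_d\Omega)_3=RY'-SX',$$

$$(\partial_c\partial_d\Omega)_0=R_cY-S_cX,\qquad (\partial_c\partial_d\Omega)_3=(R_c+\kappa R)Y'-(S_c-\kappa S)X'.$$

The identity $\Omega(c,c)=1$ and its derivative give $R-S=1$ and $R_c-S_c=SX-RY$. Since $X'Y-XY'=\kappa(X+Y)$, it follows that

$$\Lambda(\partial_d\Omega)=\kappa(X+Y),$$

$$\Lambda(\partial_c\partial_d\Omega)=\kappa\big[(SX-RY)(X+Y)-(RY'+SX')(X-Y)\big]=-\kappa\,[2XY-\kappa(X-Y)].$$

Thus (5.2) holds. ∎

## 6 Which solutions are solitons?

### 6.1 The general solution on a rectangle

Consider the rectangle $0\le n\le L$, $0\le m\le M$, with $L,M\ge1$. Initial values are given at the $L+M+1$ vertices on the two axes. For a multi-quadratic equation such data generically admit $2^{LM}$ solutions [10].

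Fix one of the formulas in Propositions 1–3, and fix its background, with $A$ generic in Proposition 3. Only $k_i$ and $\rho_i^0$ are allowed to vary.

**Theorem 1.** *Let $2N\ge L+M+1$. For all initial values in a dense Zariski-open set:*

*(a) the solution of each rhombic equation on the rectangle is an $N$-soliton solution;*

*(b) each multi-quadratic equation has exactly $2^{L+M-1}$ coherent solutions on the rectangle, and all are $N$-soliton solutions.*

*Conversely, every nondegenerate solution in Propositions 1 and 2 is coherent, for any $N$. The bound on $N$ in (a) and (b) is sharp.*

*Proof.* Sharpness is clear, since there are only $2N$ parameters. The rest takes three steps.

*Step 1: the initial values are free.* We have

$$f=f|_{\rho=0}\Big(1+\sum_i\mu_i\rho_i+O(\rho^2)\Big),\qquad \mu_i=\prod_{j\ne i}\frac{k_j+k_i}{k_j-k_i}\ne0 .$$

All our transformations are homogeneous of degree zero in $f$. With $r_i=\mu_i\rho_i^0$, the value at a vertex $v=(n,m)$ is therefore

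$$u_v=u_v^{0SS}+\sum_ir_iK_v(k_i)+O(r^2),\qquad K_v(k)=\kappa_v(k)\,\gamma_a(k)^n\gamma_b(k)^m .$$

Up to nonzero factors independent of $k$, the function $\kappa_v$ is $k^2/\prod_j(c_j-k)$ for (3.4). For the rows of Proposition 2 it is

$$\frac{k^2}{(c-k)(d-k)},\qquad \frac{k^2}{c-k},\qquad \frac{k^2}{c^2-k^2},\qquad \frac{k}{c-k},\qquad k^2 .$$

At white vertices in Proposition 3 it is

$$\frac k{c^2-k^2},\qquad \frac k{(c-k)^2},\qquad \frac k{(c-k)(d-k)} .$$

At black vertices, the coefficient of $A$ in $\kappa_v$ (of $A^{-1}$ for H1$^\epsilon$) is a nonzero multiple of $\gamma_c^2-1$ or of $\gamma_c\gamma_d-1$.

In every case $\kappa_v$ is finite and nonzero at $k=\pm a,\pm b$, provided $A$ avoids finitely many values. So $K_{(n,0)}$ has a pole of exact order $n$ at $a$ and none at $b$, and conversely for $K_{(0,m)}$. The $L+M+1$ functions $K_v$ on the axes are thus linearly independent. Let $\mathbf K$ be the vector they form.

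We now use the classical argument that secant varieties of curves have the expected dimension. Choose $k$ where the Wronskian of $\mathbf K$ is nonzero, and let distinct $k_1,\dots,k_N$ approach $k$. The divided differences of $\mathbf K$ at the doubled nodes $k_i$ tend to nonzero multiples of $\mathbf K,\mathbf K',\dots,\mathbf K^{(2N-1)}$, and these span $\mathbb C^{L+M+1}$. Hence the vectors $\mathbf K(k_i),\mathbf K'(k_i)$ also span it.

So the map $(k,r)\mapsto\sum r_i\mathbf K(k_i)$ has full rank somewhere. Replacing $r$ by $tr$ with $t$ small, the same holds for the exact map from $(k,\rho^0)$ to the initial values. This map is rational, so the image of any dense open set contains a dense Zariski-open set.

The same argument, with reflections, shows that the three values at any corner are algebraically independent. Consequently a generic $N$-soliton solution of a multi-quadratic equation is nondegenerate. For a rhombic equation it shows that the coefficient of the fourth value is generically nonzero on every square. The initial values then determine the solution, and (a) follows.

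*Step 2: solitons are coherent.* We may assume $N\ge2$, because smaller $N$ are obtained by setting some $\rho_i=0$. Let $\theta(\xi,\eta)$ be the corner quantity formed from $u,u_\xi,u_\eta,u_{\xi\eta}$, with $(\xi,\eta)$ in place of $(a,b)$. It is a nonzero rational function of $\xi,\eta,k_i,\rho_i$.

By (2.1), its square is a function of $\xi$ times a function of $\eta$. Therefore

$$\theta(\xi,\eta)\,\theta(\xi',\eta')=\pm\,\theta(\xi,\eta')\,\theta(\xi',\eta)$$

as rational functions, with one fixed sign. Setting $\xi'=\xi$ shows that the sign is plus. Setting $(\xi,\eta,\xi',\eta')=(a,b,-a,-b)$ gives (2.2).

*Step 3: counting.* There are at most $2^{L+M-1}$ coherent solutions with given initial values. Each of the $L+M-1$ squares along the axes allows at most two choices. On every other square, (2.2) fixes $\theta_{NE}$ and hence $u_3$.

Let $\mathcal S$ be the Zariski closure of the set of $N$-soliton solutions on the rectangle. It is irreducible. By Steps 1 and 2 and the bound just proved, its projection to the initial values is dominant and generically finite.

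The function field of $\mathcal S$ contains $\theta$ for every corner. Multiplying along chains of corners, we see that it contains $\sqrt{H_eH_{e'}}$ for any two edges $e,e'$. This applies in particular to the $L+M$ edges on the axes, which form a path.

No nonempty product of the $H_e$ along this path is a square. Indeed, the outermost edge of the product has an end variable that occurs in no other factor, and $H$ is not a constant times a square in that variable. For (3.2) this follows from (A.3) below, and for the other equations from the table in Section 2.1.

Hence the projection has degree at least $2^{L+M-1}$. A generic fibre avoids every proper closed subset of $\mathcal S$, so it consists of actual nondegenerate $N$-soliton solutions. These are coherent, and by the upper bound they are all the coherent solutions. ∎

### 6.2 Emission of solitons

Explicit solutions exist on the other branches as well.

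**Proposition 4.** *Let $u$ be given by (3.4) and (3.9), with*

$$\rho_i^0=(-1)^{i-1}\big[\gamma_{c_1}(k_i)\gamma_{c_2}(k_i)\gamma_{c_3}(k_i)\big]^{-1/2}.$$

*Then*

$$u^\flat(n,m)=\begin{cases}u(n,-m),&n,m\ge0,\\ u(|n|,|m|),&\text{otherwise},\end{cases}$$

*is a bounded real solution of $Q_F=0$ on $\mathbb Z^2$. Outside the first quadrant it tends exponentially to $u^{0SS}$.*

*Proof.* Multiplying column $l$ of $f$ by $(-1)^l$ shows that

$$f(\rho^{-1})\prod_i\rho_i=(-1)^{N(N-1)/2}f(\rho).$$

Hence (3.4) is invariant under $\rho_i\to1/(\gamma_{c_1}\gamma_{c_2}\gamma_{c_3}\rho_i)$. With our choice of $\rho_i^0$ this means $u(-n,-m)=u(n,m)$, so the two formulas for $u^\flat$ agree on the axes.

Every square lies in one closed quadrant, where $u^\flat$ is a mirror image of $u$. The equation is invariant under reflections, so $u^\flat$ is a solution. For $u(|n|,|m|)$ all the $\rho_i$ grow exponentially, and the quotient in (3.4) tends to 1. ∎

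In the first quadrant $u^\flat$ carries $N$ solitons, along the rays $n\ln\gamma_a(k_i)=m\ln\gamma_b(k_i)$. None comes in from the other quadrants.

The four corners at the origin share the same three values. If these corners are nondegenerate and $u(1,1)\ne u(1,-1)$, one $\theta$ is opposite to the other three, and (2.2) fails. This happens for example when $N=1$ and $k$ is small. There (3.3) is a strictly monotone function of the distance from its crest, and (3.5) gives $H=4a^2\Gamma^2\ne0$ on the background.

## 7 Conclusions

The bilinear equations found in [2] for H1 also govern the three rhombic and the eight multi-quadratic equations. On finite rectangles their Casoratians give the generic solution, subject in the multi-quadratic case to the constraint (2.2).

The converse proved here concerns generic data on finite rectangles only. Proposition 4 gives one family of solutions that can violate (2.2), and a description of all such solutions remains open.

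## Appendix: Proof of Lemma 3

*Symmetry.* The biquadratic $\ell_{01}\cdot\ell_{23}-\ell_{02}\cdot\ell_{13}$ vanishes on $x=y$. Its coefficient of $xy$ shows that it equals $\frac12\Delta(x-y)^2$. Hence

$$\mathcal M=\Delta C_0+p\,\ell_{02}\cdot\ell_{13}-q\,\ell_{01}\cdot\ell_{23}.$$

So $Q_F$ has the symmetry required in Lemma 1. It is also invariant under $(u_1,p)\leftrightarrow(u_2,q)$, and has degree at most two in $p$ and in $q$.

*Discriminant.* Let $C^*$ be the adjugate of $C_p$, and regard $\ell=\ell_{01}$ and $\ell'=\ell_{23}$ as vectors. We have $\det C_p=-F(p)/4$. Expanding (3.1) gives

$$Q_F=\Delta^2\det C_p+(p-q)\Delta\,C^*(\ell,\ell')-\tfrac14(p-q)^2C_p(\ell\times\ell',\ell\times\ell'),\tag{A.1}$$

$$(\det C_p)\,Q_F=\big[\Delta\det C_p+\tfrac12(p-q)C^*(\ell,\ell')\big]^2-\tfrac14(p-q)^2C^*(\ell,\ell)\,C^*(\ell',\ell').\tag{A.2}$$

In particular $Q_F$ is a polynomial of degree at most two in each $u_i$.

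The number $C^*(\ell,\ell)$ is unchanged when $\ell\cdot(\lambda-p)$ is subtracted from $C_p$. What remains is the $2\times2$ matrix of the quadratic in (3.2). Therefore $H=-4C^*(\ell,\ell)$. Restricting $C^*$ to the polynomials with root $u$ gives

$$\operatorname{disc}_vH(u,v;p)=\mathrm{const}\cdot F(u)F(p),\qquad \mathrm{const}\neq0.\tag{A.3}$$

The polynomial $H$ is symmetric in its three arguments and contains $u^2v^2$ with coefficient 1. So it has no factor depending on a single variable.

The bracket in (A.2) is affine in $u_3$. Hence $\operatorname{disc}_{u_3}Q_F$ is divisible by $(p-q)^2H(u_0,u_1;p)$, and by symmetry also by $H(u_0,u_2;q)$. By (A.1), $Q_F$ lies in the square of the ideal $(u_0-u_3,\,u_1-u_2)$, so the discriminant is divisible by $(u_1-u_2)^2$ as well.

These factors are coprime. Their product already has degree four in each of $u_0,u_1,u_2,p,q$, so the quotient is constant. Letting $q\to p$ in (A.2) shows that the constant is $1/16$.

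*Canonical forms.* The hypotheses of Lemma 1 are Möbius invariant, so it remains to identify $H$.

For $F=\lambda^3$, the map $\lambda\to1/\lambda$ takes (3.2) to a multiple of the row Q2\*. For $F=\lambda^2(\lambda-1)$, the map $\lambda\to1-2/\lambda$ takes it to a multiple of the row Q3\* with $\delta=1$.

For distinct roots, send $(\infty,e_1,e_2,e_3)$ to $(\varkappa,-\varkappa,\varkappa^{-1},-\varkappa^{-1})$ for a suitable $\varkappa$. The pencil $C_p$ becomes

$$x^2y^2+1+\mu(x^2+y^2)+\nu xy,\qquad \mu=\frac{\varkappa^{-1}-\varkappa^2p_*}{p_*-\varkappa},\qquad \nu=(\varkappa^2-\varkappa^{-2})\frac{p_*+\varkappa}{p_*-\varkappa},$$

where $p_*$ is a Möbius function of $p$. The adjugate form is

$$\nu(1+u^2v^2-2\mu uv)+(1-\mu^2)(u+v)^2,$$

which is proportional to the row Q4\* with parameter $p_*$.

Finally, $p=\infty$ gives $(x-y)^2$, which corresponds to $p_*=\varkappa$. The member $p=e_j$ is $(\lambda-e_j)\cdot\big(F/(\lambda-e_j)\big)$. Comparing these split members shows that $p=e_1,e_2$ correspond to $p_*=-\varkappa,\varkappa^{-1}$. So $p$ is transformed by the same Möbius map as $u$.

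Lemma 1 now identifies the equations for generic $p,q$, and hence for all $p,q$ by continuity. ∎
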